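\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\gH}{g_{\mathbb H}}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the stability of hyperbolic space\\ under the normalized Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract} \ Li and Yin proved that the normalized Ricci flow takes a small perturbation of $\Hn$, whose curvature tends to $-1$ exponentially at infinity, to an Einstein metric. The limit is hyperbolic if $n>5$ and the order of decay exceeds $2$. We derive both statements from one elementary energy estimate for bundle-valued forms. No rigidity theorem is used.

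\section{Introduction}

Does the Ricci flow carry a metric of almost constant curvature to an Einstein metric? On closed manifolds, Ye \cite{Ye} obtained positive answers by showing that a spectral gap makes the traceless Ricci tensor decay exponentially in $L^2$. Li and Yin \cite{LY} took up the question on the hyperbolic space $(\Hn,\gH)$ of curvature $-1$, for the normalized Ricci flow
\begin{equation}\label{eqn:NRF}
\partial_t g=-2h,\qquad h=\mathrm{Ric}+(n-1)g.
\end{equation}
The purpose of this paper is to give a short proof of their two theorems.

Following \cite{LY}, call a metric $g$ on $\Hn$ \emph{$\varepsilon$-hyperbolic of order $\delta$} if there is a point $x_0$ such that
\begin{equation*}
(1-\varepsilon)\gH\le g\le(1+\varepsilon)\gH,\qquad
\abs{K(x,\Pi)+1}\le\varepsilon e^{-\delta d(x,x_0)}
\end{equation*}
for every point $x$ and every tangent plane $\Pi$ at $x$. Here $K$ and $d$ are the sectional curvature and the distance of $g$. Solutions of (\ref{eqn:NRF}) are understood to be complete, with curvature bounded on compact time intervals. Exponential convergence will hold in the uniform $C^k$ norm for every $k$.

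\begin{thm}[Li--Yin]\label{thm:first}
Let $n\ge3$ and $\delta>0$. There is $\varepsilon=\varepsilon(n,\delta)>0$ such that, if $g(0)$ is $\varepsilon$-hyperbolic of order $\delta$, then the solution of (\ref{eqn:NRF}) is defined for all $t\ge0$ and converges exponentially to a complete Einstein metric $g_\infty$.
\end{thm}

The limit need not be hyperbolic, because the Einstein metrics of Graham and Lee \cite{GL} are stationary examples with $\delta=2$. Faster decay excludes this.

\begin{thm}[Li--Yin]\label{thm:second}
If $n>5$ and $\delta>2$, then $\varepsilon(n,\delta)$ can be chosen so that $g_\infty$ is isometric to $\gH$.
\end{thm}

As in the proof in \cite{LY}, the limit is identified up to isometry. Nothing more can hold, since every pull-back of $\gH$ by a diffeomorphism is stationary.

The proof in \cite{LY} estimates $h$ pointwise by Moser iteration and a Gaussian weight, and its derivatives by Schauder theory in harmonic coordinates. For Theorem \ref{thm:second} it then follows the spatial decay of the curvature up to $t=\infty$, using a convolution estimate and a weighted maximum principle. It ends with the rigidity theorem of Shi and Tian \cite{ST}, which in turn requires the construction of a conformal infinity. Qing, Shi and Wu \cite{QSW} extended this analysis of the flow to other manifolds. The stability theorems of Schn\"urer, Schulze and Simon \cite{SSS} and of Bamler \cite{Bam} use the Ricci--DeTurck flow. They assume decay or integrability of $g(0)-\gH$ itself, which is not available here.

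Our main observation is that the flow identifies its own limit. Let $Q$ be the difference between the curvature tensor and that of constant curvature $-1$. Regard $Q$ as a bundle-valued $2$-form and its trace $h$ as a bundle-valued $1$-form. By the Bianchi identity, both satisfy the Hodge heat equation up to favorable or quadratic terms. A single computation then shows that the $L^2$ norms of $e^{-\beta r}h$ and $e^{-\beta r}Q$, where $r$ is the distance from any point, decay exponentially in time provided
\[
0<\beta<\tfrac{n-1}2\quad\text{for }h,\qquad\qquad 0<\beta<\tfrac{n-5}2\quad\text{for }Q.
\]
These norms are small at $t=0$ when $\beta+\delta>\frac{n-1}2$. For $h$, such a $\beta$ exists whenever $\delta>0$. For $Q$, it exists exactly when $n>5$ and $\delta>2$. So the two theorems are two cases of the same estimate, and none of the tools in the preceding paragraph is needed. We quote only textbook Riemannian geometry and the short-time theory of the Ricci flow.

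The ingredients have the following sources. The continuity argument is that of \cite{Ye,LY}. Treating the curvature along the Ricci flow as a bundle-valued form goes back to Min-Oo and Ruh \cite{MR,Mi}. Lemma \ref{lem:gap} and its proof are a version of the inequality of Donnelly and Xavier \cite{DX}; see \cite{BP} for sharp bundle-valued statements. Its case $p=1$ is used in \cite{Lee,LY}. Gicquaud, Ji and Shi \cite{GJS} applied the case $p=2$ near infinity to the Weyl tensor of an Einstein metric, and this is the closest precedent for our treatment of $Q$. Exponential weights are a standard device for heat equations \cite{Dav}. They were used for almost Einstein metrics by Hamenst\"adt and J\"ackel \cite{HJ}, following Tian. We pass from integral to pointwise bounds as in \cite{SSS}.

Section \ref{section:basic} contains the spectral inequality and the evolution equations. The decay estimates are proved in Section \ref{section:estimate}, and the theorems are deduced from them in Section \ref{section:proof}.

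\section{Basic facts on almost hyperbolic metrics}\label{section:basic}

We compute in orthonormal frames $\{e_i\}$, sum over repeated indices, and identify vectors with covectors. Let $E$ be a tensor bundle with its Levi-Civita connection. On $E$-valued forms, write $\iota_X$ for the interior product, $\iota_i=\iota_{e_i}$, and
\[
D=e_i\wedge\nabla_i,\qquad D^*=-\iota_i\nabla_i,\qquad \cD=D+D^*,\qquad \Box=DD^*+D^*D.
\]
The forms $e_{i_1}\wedge\dots\wedge e_{i_p}$ with $i_1<\dots<i_p$ are orthonormal, and forms of different degrees are orthogonal. For a $p$-form $\omega$,
\begin{equation}\label{eqn:algebra}
\abs{X\wedge\omega\pm\iota_X\omega}=\abs X\abs\omega,\qquad \sum_i\abs{\iota_i\omega}^2=p\abs\omega^2 .
\end{equation}

\begin{lem}\label{lem:gap}
Let $g$ be a complete metric on $\Hn$ with $\abs{K+1}\le\sigma$, where $0<\sigma<1$. If $1\le p\le\frac{n-1}2$, then every $E$-valued $p$-form $\omega\in W^{1,2}$ satisfies
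\[
\int\abs{\cD\omega}^2dV\ge\Big(\frac{(n-1-2p)^2}4-n^2\sigma\Big)\int\abs\omega^2dV.
\]
\end{lem}

\begin{proof}
By density we may assume that $\omega$ is smooth with compact support. Let $\rho$ be the distance from a point far from the support, and put $X=\nabla\rho$. On the support, $\rho$ is smooth by the Cartan--Hadamard theorem. Let $\mu_i$ be the eigenvalues of its Hessian, with eigenvectors $e_i$. One of them is $0$. By Hessian comparison, the others lie between $\sqrt{1-\sigma}$ and $\sqrt{1+\sigma}\coth(\sqrt{1+\sigma}\,\rho)$. Hence they lie in $[1-\sigma,1+\sigma]$ if the point is far enough away.

Consider the vector field $Y=\frac12\abs\omega^2X-\ip{\iota_X\omega}{\iota_i\omega}e_i$. Since
\[
\ip{D\omega}{X\wedge\omega}=\ip{\iota_X(e_i\wedge\nabla_i\omega)}{\omega}
=\ip{\nabla_X\omega}{\omega}-\ip{\iota_X\nabla_i\omega}{\iota_i\omega},
\]
the product rule gives
\[
\operatorname{div}Y=\sum_i\mu_i\Big(\frac12\abs\omega^2-\abs{\iota_i\omega}^2\Big)
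+\ip{D\omega}{X\wedge\omega}+\ip{D^*\omega}{\iota_X\omega}.
\]
Put $b=\frac{n-1}2-p$. By (\ref{eqn:algebra}),
\[
\operatorname{div}Y\ge\Big(\frac{n-1}2(1-\sigma)-p(1+\sigma)\Big)\abs\omega^2-\abs{\cD\omega}\abs\omega
\ge(b-n\sigma)\abs\omega^2-\abs{\cD\omega}\abs\omega .
\]
Integration yields $\norm{\cD\omega}_{L^2}\ge(b-n\sigma)_+\norm\omega_{L^2}$. Finally, $(b-n\sigma)_+^2\ge b^2-2bn\sigma\ge b^2-n^2\sigma$.
\end{proof}

We now turn to the flow. With the sign convention in which $R_{1212}$ is a sectional curvature, set
\[
Q_{ijkl}=R_{ijkl}+G_{ijkl},\qquad G_{ijkl}=g_{ik}g_{jl}-g_{il}g_{jk}.
\]
Then $h_{jl}=Q_{ijil}$. We view $Q$ as a $2$-form in $i,j$ with values in $\Lambda^2T^*\Hn$, and $h$ as a $1$-form with values in $T^*\Hn$. At each point, $\max_\Pi\abs{K+1}\le\abs Q\le C\max_\Pi\abs{K+1}$ and $\abs{\nabla^k h}\le C\abs{\nabla^kQ}$ for $k\ge0$. In this section $C$ depends only on $n$.

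\begin{lem}\label{lem:evolution}
Along (\ref{eqn:NRF}),
\begin{align}
\tfrac12\partial_t\abs Q^2&\le-\ip{\Box Q}Q+C\abs Q^3,\label{eqn:Q}\\
\tfrac12\partial_t\abs h^2&\le-\ip{\Box h}h-(n-2)\abs h^2+C\abs Q\abs h^2.\label{eqn:h}
\end{align}
\end{lem}

\begin{proof}
The variation formula for the curvature (see \cite[\S2.3]{Top}) reads
\begin{gather*}
\partial_tR_{ijkl}=S_{ijkl}-R_{ijml}h_{mk}-R_{ijkm}h_{ml},\\
S_{ijkl}=\nabla_i(\nabla_kh_{jl}-\nabla_lh_{jk})-\nabla_j(\nabla_kh_{il}-\nabla_lh_{ik}).
\end{gather*}
Put $P_{ijkl}=h_{ik}g_{jl}+g_{ik}h_{jl}-h_{il}g_{jk}-g_{il}h_{jk}$, and let $Q*h$ denote any linear combination of contractions of $Q\otimes h$ with universal coefficients. Since $R=Q-G$, the terms following $S$ equal $P+Q*h$. Also $\partial_tG=-2P$, so
\begin{equation}\label{eqn:variation}
\partial_tQ=S-P+Q*h.
\end{equation}
The second Bianchi identity gives $DQ=0$ and $\nabla_iQ_{ijkl}=\nabla_kh_{jl}-\nabla_lh_{jk}$. Hence $S=-DD^*Q=-\Box Q$. Moreover $\ip PQ=\abs h^2\ge0$, and differentiating the metric in $\abs Q^2$ contributes at most $C\abs h\abs Q^2$. This proves (\ref{eqn:Q}).

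Next we take the trace of (\ref{eqn:variation}). Using $\nabla_ih_{il}=\frac12\nabla_l\tr h$, we find
\[
S_{ijil}=\nabla_i(\nabla_ih_{lj}-\nabla_lh_{ij})+\nabla_l\nabla_ih_{ij}=-(\Box h)_{lj}.
\]
The trace of $P$ is $(n-2)h+(\tr h)g$, and differentiating the metric in the trace gives another term $Q*h$. Therefore
\[
\partial_th=-\Box h-(n-2)h-(\tr h)g+Q*h.
\]
Pairing with $h$ and dropping $-(\tr h)^2$ gives (\ref{eqn:h}) in the same way.
\end{proof}

The last lemma records the standard short-time theory.

\begin{lem}\label{lem:short}
There is $\tau=\tau(n)>0$ with the following property. If $g(0)$ is complete and $q=\sup\abs Q(\cdot,0)\le1$, then (\ref{eqn:NRF}) has a unique solution on $[0,\tau]$, and it satisfies
\[
\abs Q\le2q,\qquad \abs{\nabla^kQ}\le C(n,k)\,t^{-k/2}\quad(k\ge1).
\]
\end{lem}

\begin{proof}
Equation (\ref{eqn:NRF}) is the Ricci flow up to scaling and a change of time. Existence on a uniform interval, with $\abs{\nabla^k\mathrm{Rm}}\le C(n,k)t^{-k/2}$ for all $k\ge0$, is Shi's theorem \cite[Theorem 1.1]{Shi}. Uniqueness is proved in \cite{CZ}. Since $\Box=-\Delta+\mathrm{Rm}\,*$, inequality (\ref{eqn:Q}) gives $\partial_t\abs Q^2\le\Delta\abs Q^2+C\abs Q^2$. The maximum principle for bounded subsolutions on a complete flow of bounded curvature \cite[Chapter 12]{Chow} yields $\abs Q^2\le e^{Ct}q^2$. It remains to decrease $\tau$.
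\end{proof}

By uniqueness, the lemma applies to a given solution starting from any time at which $\abs Q\le1$.

\section{Decay estimates of $h$ and $Q$}\label{section:estimate}

In this section $n\ge3$, and $g(t)$, $t\in[0,T)$, is a solution of (\ref{eqn:NRF}) whose initial metric is $\varepsilon$-hyperbolic of order $\delta>0$, with $\varepsilon<1$. We assume that
\begin{equation}\label{eqn:close}
\abs Q\le\sigma,\qquad e^{-\sigma}g(0)\le g(t)\le e^\sigma g(0)\qquad\text{on }\Hn\times[0,T).
\end{equation}
We write $d_t$, $B_t$ and $dV_t$ for the distance, balls and volume of $g(t)$. From now on $C$ depends only on $n$ and $\delta$, and $C_k$ may also depend on $k$. In particular, these constants are independent of $\varepsilon$ and $T$.

\begin{lem}\label{lem:energy}
There are $\sigma\in(0,\frac12)$ and $\lambda>0$, depending only on $n$ and $\delta$, such that (\ref{eqn:close}) implies
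\[
\int_{B_t(x,1)}\abs h^2dV_t\le C\varepsilon^2e^{-2\lambda t}\qquad\text{for all }x\in\Hn,\ t\in[0,T).
\]
If $n>5$ and $\delta>2$, the same estimate holds for $Q$.
\end{lem}

\begin{lem}\label{lem:point}
With these $\sigma$ and $\lambda$, and with $\theta_k=2^{1-k}/(n+2)$, condition (\ref{eqn:close}) implies
\[
\abs{\nabla^kh}\le C_k(\varepsilon e^{-\lambda t})^{\theta_k}\qquad\text{on }\Hn\times[\tau,T),\text{ for all }k\ge0 .
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:energy}]
We treat the two cases together by setting
\[
(\omega,p,\kappa,a)=\Big(h,\,1,\,n-2,\,\frac{n-1}2\Big)\qquad\text{or}\qquad\Big(Q,\,2,\,0,\,\frac{n-5}2\Big).
\]
In both cases $a^2=\frac14(n-1-2p)^2+\kappa$, and the hypotheses on $n$ and $\delta$ give $a>0$ and $a+\delta>\frac{n-1}2$. Fix $\beta\in(0,a)$ with $\beta+\delta>\frac{n-1}2$. Then take $\sigma<\frac12$ so small that
\begin{equation}\label{eqn:sigma}
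2(\beta+\delta)>(n-1)(1+\sigma),\qquad \lambda:=a^2-e^\sigma\beta^2-c_n\sigma>0,
\end{equation}
where $c_n$ is the dimensional constant in (\ref{eqn:ode}) below. When both cases apply, we keep the smaller $\sigma$ and the smaller $\lambda$. By volume comparison,
\begin{equation}\label{eqn:volume}
\sup_z\int e^{-s\,d_0(z,\cdot)}dV_0\le C(n,s,\sigma)<\infty\qquad\text{if }s>(n-1)(1+\sigma).
\end{equation}

Fix $x$ and let $r=d_0(x,\cdot)$, so that $\abs{\nabla r}^2\le e^\sigma<2$ with respect to $g(t)$. We do not yet know that $e^{-\beta r}\omega\in L^2$ for $t>0$. We therefore use, for $N>0$, the locally Lipschitz weight
\[
\varphi=\min\{e^{-\beta r},\ e^{N-nr-2n^2t}\}.
\]
Almost everywhere, it satisfies
\begin{equation}\label{eqn:weight}
\varphi\,\partial_t\varphi+\abs{\nabla\varphi}^2\le e^\sigma\beta^2\varphi^2 .
\end{equation}
This is clear where the first function is the smaller one. Where the second is smaller, the left side is at most $(e^\sigma-2)n^2\varphi^2<0$.

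Set $I(t)=\int\varphi^2\abs\omega^2dV_t$. The function $e^{-2nr}$ is integrable by (\ref{eqn:volume}), and $\omega$ is bounded. By Lemma \ref{lem:short}, the derivatives of $\omega$ are bounded on compact subintervals of $(0,T)$. Hence $I$ is continuous on $[0,T)$, and for $t>0$ we may differentiate under the integral, integrate by parts, and apply Lemma \ref{lem:gap} to $\varphi\omega$.

Let $\eta=\nabla\varphi\wedge\omega-\iota_{\nabla\varphi}\omega$. Then $\cD(\varphi\omega)=\varphi\cD\omega+\eta$ and $\cD(\varphi^2\omega)=\varphi^2\cD\omega+2\varphi\eta$. Also $\abs\eta=\abs{\nabla\varphi}\abs\omega$ by (\ref{eqn:algebra}). Thus
\[
\int\ip{\Box\omega}{\varphi^2\omega}\,dV_t=\int\ip{\cD\omega}{\cD(\varphi^2\omega)}\,dV_t
=\int\big(\abs{\cD(\varphi\omega)}^2-\abs{\nabla\varphi}^2\abs\omega^2\big)dV_t .
\]
We combine this with Lemma \ref{lem:evolution} and $\partial_tdV_t=-(\tr h)dV_t$, and then use Lemma \ref{lem:gap} and (\ref{eqn:weight}):
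\begin{equation}\label{eqn:ode}
\begin{split}
\tfrac12I'&\le-\int\abs{\cD(\varphi\omega)}^2dV_t+\int\big(\varphi\,\partial_t\varphi+\abs{\nabla\varphi}^2\big)\abs\omega^2dV_t-(\kappa-C(n)\sigma)I\\
&\le-(a^2-e^\sigma\beta^2-c_n\sigma)I=-\lambda I .
\end{split}
\end{equation}
At $t=0$, replacing both distances by the smaller one gives
\[
I(0)\le C\varepsilon^2\int e^{-2\beta d_0(x,\cdot)-2\delta d_0(x_0,\cdot)}dV_0
\le C\varepsilon^2\int\big(e^{-2(\beta+\delta)d_0(x,\cdot)}+e^{-2(\beta+\delta)d_0(x_0,\cdot)}\big)dV_0 .
\]
By (\ref{eqn:sigma}) and (\ref{eqn:volume}), this is at most $C\varepsilon^2$. So $I(t)\le C\varepsilon^2e^{-2\lambda t}$, with $C$ independent of $x$ and $N$. Given $t$, for large $N$ we have $\varphi=e^{-\beta r}\ge e^{-2\beta}$ on $B_t(x,1)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:point}]
Fix $t\in[\tau,T)$. Lemma \ref{lem:short}, started at time $t-\tau$, gives $\abs{\nabla^kh}\le C_k$ at time $t$ for all $k$. Let $L=L(n)>0$ bound $\abs h$ and $\abs{\nabla h}$, and put $m=\abs h(x,t)$. Then $\abs h\ge m/2$ on $B_t(x,\frac m{2L})\subset B_t(x,1)$. Since $K<0$ and $\Hn$ is simply connected, this ball has at least the Euclidean volume. Lemma \ref{lem:energy} therefore gives $m^{n+2}\le C\varepsilon^2e^{-2\lambda t}$, which is the case $k=0$.

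For a function $f$ on $\mathbb R$, Taylor's formula gives Landau's inequality $f'(0)^2\le2\sup\abs f\sup\abs{f''}$. Apply it to the components of $\nabla^kh$ in a parallel frame along each unit-speed geodesic of $g(t)$. We obtain
\[
\sup\abs{\nabla^{k+1}h}^2\le C_k\sup\abs{\nabla^kh}\,\sup\abs{\nabla^{k+2}h}\le C_k\sup\abs{\nabla^kh},
\]
and the lemma follows by induction.
\end{proof}

\section{Proof of the theorems}\label{section:proof}

\begin{proof}[Proof of Theorem \ref{thm:first}]
Take $\sigma$ from Lemma \ref{lem:energy}. Let $T\le\infty$ be maximal such that the solution exists on $[0,T)$ and satisfies (\ref{eqn:close}). For every tangent vector $v\ne0$,
\begin{equation}\label{eqn:metric}
\abs{\partial_t\log g(v,v)}\le2\abs h .
\end{equation}
For small $\varepsilon$, Lemma \ref{lem:short} gives $\abs Q+\abs h\le C\varepsilon$ on $[0,\tau]$, and hence $T\ge\tau$. On $[\tau,T)$, equation (\ref{eqn:variation}) and Lemma \ref{lem:point} give
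\[
\abs{\partial_tQ}+\abs h\le C\big(\abs{\nabla^2h}+\abs h\big)\le C(\varepsilon e^{-\lambda t})^{\theta_2}.
\]
The norms of the metrics $g(t)$ are uniformly equivalent by (\ref{eqn:close}). Integrating in time, we obtain
\[
\abs Q(x,t)+2\int_0^t\abs h(x,s)\,ds\le C\varepsilon^{\theta_2}\qquad\text{on }\Hn\times[0,T).
\]
Choose $\varepsilon=\varepsilon(n,\delta)$ so small that the right side is at most $\sigma/2$. By (\ref{eqn:metric}), condition (\ref{eqn:close}) then holds with $\sigma/2$ in place of $\sigma$.

Suppose that $T<\infty$. Lemma \ref{lem:short}, started at $T-\tau/2$, continues the solution to $T+\tau/2$ with $\abs Q\le\sigma$. By (\ref{eqn:metric}), the metric bounds in (\ref{eqn:close}) also persist for a short time beyond $T$. This contradicts the maximality of $T$, so $T=\infty$.

By Lemma \ref{lem:point}, every $\nabla^kh$ now decays exponentially in time, uniformly on $\Hn$. Convergence follows in the usual way. Let $\hat\nabla$ be the connection of $g(\tau)$ and let $A=\nabla-\hat\nabla$, so that
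\[
\partial_tA^l_{ij}=-g^{lm}(\nabla_ih_{jm}+\nabla_jh_{im}-\nabla_mh_{ij}).
\]
For any tensor $U$, the derivative $\hat\nabla^kU$ is a sum of contractions of $\nabla^jU$, $j\le k$, with factors $\hat\nabla^iA$, $i<k$. If these factors are bounded on $\Hn\times[\tau,\infty)$, then $\partial_t\hat\nabla^kA$ and $\partial_t\hat\nabla^kg$ decay exponentially, and so $\hat\nabla^kA$ is bounded too. By induction, $g(t)$ converges exponentially in every $C^k$ norm to a limit $g_\infty$. It is a complete metric by (\ref{eqn:close}), and $h(g_\infty)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
We have shown that (\ref{eqn:close}) holds with $T=\infty$. Letting $t\to\infty$ in the estimate for $Q$ in Lemma \ref{lem:energy}, we get $Q(g_\infty)=0$. Thus $(\Hn,g_\infty)$ is complete and simply connected with constant curvature $-1$, so it is isometric to $(\Hn,\gH)$.
\end{proof}

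\end{document}
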